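\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\gA{{\mathfrak A}}
\def\hA{\hat{\mathcal A}}
\def\fg{{\mathfrak g}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\g{\gamma}
\def\<{\langle}
\def\>{\rangle}
\def\Diff{{\rm Diff}}
\def\Exp{{\rm Exp}}
\def\Ad{{\rm Ad}\,}
\def\Vir{{\rm Vir}}
\def\DD{\mathscr{D}}
\def\bj{{\bf j}}
\def\bk{{\bf k}}
\def\bs{{\bf s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ground states of conformal nets and loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
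\maketitle

\begin{abstract}
Let $\A$ be a diffeomorphism covariant net with central charge $c$, restricted to the real line. We prove that the vacuum is its only ground state if and only if the lowest weights of its sectors are bounded, and that otherwise every number larger than $c/24$ is a lowest weight. In particular every completely rational net, hence every loop group net, has a unique ground state. We classify the ground states of the Virasoro nets, and show that the dual net in any pure ground state is diffeomorphism covariant. For the group of compactly supported loops, we prove the uniqueness of the ground state representation at each level without assuming smoothness.
\end{abstract}

\section{Introduction}
A chiral conformal field theory on the real line has translation as its dynamics. A translation-invariant state in which the generator of translations is positive is called a ground state, and it describes an equilibrium at zero temperature. The vacuum is always such a state. We ask when there is another one.

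For a compact simple Lie algebra $\fg$, Tanimoto \cite{T11} answered this at the level of the Lie algebra $\mathscr{S}\fg$ of rapidly decreasing maps from $\RR$ to $\fg$: a tempered positive-energy representation with a unique and cyclic invariant vector is a vacuum representation. Janssens and Neeb \cite{JN} carried this over to smooth representations of gauge groups. The motivation in \cite{T11} was the corresponding statement for loop group nets of von Neumann algebras and, more generally, for completely rational nets. This was left open there, since it was not known whether a ground state vector is differentiable. Later Tanimoto \cite{T18} found continuous families of ground states on the $U(1)$-current net and on the Virasoro nets with $c\ge1$. The same difficulty prevented a classification on the latter. At positive temperature, uniqueness for completely rational nets is due to Camassa, Longo, Tanimoto and Weiner \cite{CLTW}. Their proof uses the fact that translations form the modular group, which is not available for ground states.

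The main result of this paper (Theorem \ref{main}) answers the question for all conformal nets:
\begin{quote}\em
The vacuum is the only ground state of a conformal net if and only if the lowest weights of its sectors are bounded. If they are not bounded, then they contain the half-line $(c/24,\infty)$.
\end{quote}
The state is not assumed to be smooth, locally normal or pure, and the net is not assumed to be strongly additive or to satisfy a trace class condition. It follows that completely rational nets have a unique ground state. The second sentence does not mention ground states. It may be compared with the dichotomy of Longo and Xu \cite{LX}, which concerns the number of sectors when all of them have conjugates.

The proof settles two further problems of \cite{T18}. The pure ground states of the Virasoro nets with $c\ge1$ are exactly those constructed there (Theorem \ref{virasoro}), and the dual net in any pure ground state, the vacuum included, is diffeomorphism covariant (Theorem \ref{dual}). We also carry out the two steps proposed at the end of \cite{T11}. Namely, a merely continuous ground state representation of the group of compactly supported loops is differentiable, and its derivative extends to $\mathscr{S}\fg$, so that it is the vacuum representation (Theorem \ref{group}).

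The idea is as follows. Clustering shows that certain local perturbations of the Hamiltonian are bounded below, and this forces the energy density $\e$ to be finite. With respect to the M\"obius symmetry of the dual net of Guido, Longo and Wiesbrock \cite{GLW}, the stress-energy tensor then decomposes as
\[
T=S+K'+J+\e ,
\]
up to the sign of $K$, where $J,K$ are currents and $S$ is a new stress-energy tensor. Thus the form of the examples of Buchholz and Schulz-Mirbach \cite{BS} and of \cite{T18} is the general one. With $S$ we can wind the line on a circle of any radius $r$ and obtain a sector whose lowest weight grows like $\e r^2$. Conversely, we obtain ground states as limits of lowest weight states on large circles.

In section 2 we fix the notation and quote the results we need. In section 3 we reduce the problem to pure, locally normal states. Section 4 treats the energy density and section 5 the dual net. The main theorem is proved in section 6, and its counterpart for groups in section 7. In section 8 we show that, without an invariant vector, positivity of energy does not even imply normality on half-lines, contrary to a conjecture of Henriques \cite{H}.

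\section{Preliminary}
Scalar products are linear in the second variable. We write $\DD=C_c^\infty(\RR,\RR)$, $f_t(x)=f(x-t)$ and $\hat f(p)=\int f(x)e^{ipx}dx$. We identify $S^1$ with $\RR\cup\{\infty\}$ by $x=\tan(\theta/2)$. A function $f$ is also regarded as the vector field $f\partial_x$, so that $\g_*f=(\g'f)\circ\g^{-1}$.

\subsection{Conformal nets and their sectors}
A M\"obius covariant net assigns von Neumann algebras $\A(I)$ on a separable Hilbert space to the open non-dense intervals $I\subset S^1$. It satisfies isotony, locality and covariance under a positive-energy representation $U$ of the M\"obius group, which has a unique invariant vector, cyclic for the net. We denote the vacuum state by $\omega$ and exclude the trivial net. The algebras $\A(I)$ are type III factors, the Reeh-Schlieder and Bisognano-Wichmann properties and Haag duality hold, and $\A(I)$ is the intersection of the $\A(I_1)$ with $I_1\supset\bar I$ (see \cite{GF,GLW}). The algebras of the intervals around a point intersect in $\CC$. Hence the dilation automorphisms $\delta_\lambda$ satisfy \cite{Roberts}
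\begin{equation}\label{shrink}
\delta_\lambda(y)\to\omega(y)\quad\mbox{weakly as }\lambda\to0,\qquad y\in\A(I),\ I\Subset\RR .
\end{equation}

The net is {\bf conformal} if $U$ extends to a continuous projective representation of $\Diff_+(S^1)$ such that $\Ad U(\g)$ maps $\A(I)$ onto $\A(\g I)$, and is trivial on $\A(I)$ when $\g$ is trivial on $I$. From now on $\A$ is conformal. An orientation-preserving smooth embedding $\kappa:\bar I\to S^1$ then defines an isomorphism $\alpha_\kappa:\A(I)\to\A(\kappa I)$, by extending $\kappa$ to a diffeomorphism. The split property holds \cite{MTW}: if $\bar I\subset I_1$, there is a type I factor between $\A(I)$ and $\A(I_1)$.

The flow $\Exp(tf)$ of a smooth vector field on $S^1$ is implemented by $e^{itT(f)}$. The stress-energy tensor $T(f)$ is linear in $f$ on the common core $D(L_0)$, which is invariant under $U$, and has zero vacuum expectation. For $f,g\in\DD$ we have \cite{FH}
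\begin{align}
\alpha_\kappa(T(f))&=T(\kappa_*f)+\beta(\kappa,f),\qquad
\beta(\kappa,f)=-\frac{c}{24\pi}\int\{\kappa,x\}f(x)dx,\label{schwarz}\\
i[T(g),T(f)]&=T(g'f-gf')-\frac{c}{24\pi}\int g'''f,\label{vir}\\
T(f)&\ge-\frac{c}{12\pi}\int\big((\sqrt f)'\big)^2>-\infty\qquad\mbox{if }f\ge0,\label{qei}
\end{align}
where $\{\kappa,x\}$ is the Schwarzian derivative. For the covering map $\kappa_r(x)=e^{ix/r}$ it is $1/(2r^2)$, so that
\begin{equation}\label{casimir}
\beta(\kappa_r,f)=-\frac{c}{48\pi r^2}\int f .
\end{equation}

A representation of $\A$ is a family $\rho$ of normal representations of the algebras $\A(I)$, $I\subset S^1$, compatible with inclusions. A {\bf sector} is a class of irreducible representations. An irreducible $\rho$ carries a unitary representation $L_n^\rho$ of the Virasoro algebra with central charge $c$, such that $\rho(e^{iT(f)})=e^{iT^\rho(f)}$ for $f$ supported in an interval and $e^{itL_0^\rho}$ implements rotations. The spectrum of $L_0^\rho$ lies in $h+\{0,1,2,\dots\}$, where $h\ge0$ is an eigenvalue \cite{DFK,Carpi,W06}. We call $h$ the {\bf lowest weight} of $\rho$.

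\subsection{Unbounded operators}
We denote by $Q(A)$ the form domain of a self-adjoint operator $A$ which is bounded below, and by $\dotplus$ the form sum. A dense subspace of $D(A)$ which is invariant under $e^{itA}$ for all $t\le 0$ is a core. A dense subspace of $Q(A)$ which is invariant for all $t$ is a form core. The following is obtained by iterating \cite[Theorem X.36]{RS}.

\begin{theorem}[Commutator theorem]\label{nelson}
Let $N\ge1$ and let $q$ be a symmetric form on $Q(N)$. Assume that $B=N^{-1/2}qN^{-1/2}$ is bounded and that $t\mapsto e^{itN}Be^{-itN}$ is smooth in norm. Then $q$ is given by a symmetric operator on $D(N)$, which is essentially self-adjoint on every core of $N$. It maps $D(N^{n+1})$ to $D(N^n)$, with a norm controlled by finitely many derivatives of the above function.
\end{theorem}

\begin{lemma}\label{moments}
Let $P\ge0$ and $P\Omega=0$. Let $\Phi(f)$ be a family of operators which satisfy the conclusion of Theorem \ref{nelson} for $N=1+P$, with $\Ad e^{itP}(\Phi(f))=\Phi(f_t)$. Then the $n$-point functions of $\Phi$ determine all the numbers $\<\Omega,e^{i\Phi(f_1)}\cdots e^{i\Phi(f_n)}\Omega\>$.
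\end{lemma}
\begin{proof}
Let $V$ be the span of the vectors $\Phi(f_1)\cdots\Phi(f_n)\Omega$ and $E$ the projection onto $\overline V$. Then $E$ commutes with $P$ and $V$ is a core for the restriction of $P$. Hence $\Phi(f)$ maps $ED(P)$ into $\overline V$ and, being symmetric, commutes with $E$ on $D(P)$. So $\overline V$ reduces the closure of $\Phi(f)$, and $V$ is a core for the restriction. The action on $V$ is determined by the $n$-point functions.
\end{proof}

\begin{lemma}\label{formsum}
Let $A,B,C$ be self-adjoint, with $A$ and $B$ bounded below. If $(e^{itA/n}e^{itB/n})^n\to e^{itC}$ strongly for all real $t$, then $C=A\dotplus B$. In particular $Q(C)=Q(A)\cap Q(B)$.
\end{lemma}
\begin{proof}
We may assume $A,B\ge0$. The products are then contractions, analytic in the upper half-plane. By the Poisson formula they converge there to a bounded analytic extension of $e^{itC}$. Hence $C\ge0$ and $(e^{-sA/n}e^{-sB/n})^n\to e^{-sC}$. By Kato's theorem \cite{Kato} this limit is $e^{-s(A\dotplus B)}$ on the closure of $Q(A)\cap Q(B)$, and zero on its orthogonal complement.
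\end{proof}

\section{Preliminaries on ground states}
Let $\gA$ be the norm closure of $\bigcup_{I\Subset\RR}\A(I)$, and $\tau_t$ the action of translations. Elements of the union are called local.

\begin{definition}
A $\tau$-invariant state $\f$ on $\gA$ is a {\bf ground state} if, in its GNS representation $(\pi,\H,\Omega)$, the canonical implementation of $\tau_t$ is $e^{itP}$ with $P\ge0$.
\end{definition}

\begin{lemma}\label{normal}
For any ground state, $\pi$ is normal on each $\A(I)$, $I\Subset\RR$.
\end{lemma}
\begin{proof}
In a bounded interval $I_1$ disjoint from $I$, take disjoint intervals $(b_k,b_k+3t_k)$, $k\ge1$, and projections $p_k\ne0,1$ in $\A((b_k,b_k+t_k))$. The projections $r_k=p_k(1-\tau_{t_k}(p_k))$ commute and satisfy $r_k\tau_{t_k}(r_k)=0$. Since the local algebras are type III factors, $r_1\cdots r_n$ is nonzero and is the range projection of an isometry $u_n\in\A(I_1)$.

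If $\pi$ is not normal on $\A(I)$, there are orthogonal projections $e_n\in\A(I)$ with sum $1$ and a unit vector $\xi$ killed by all $\pi(e_n)$. The local element $y=\sum e_nu_n$ is an isometry, and $(1-r_k)y(1-e_1-\cdots-e_k)=0$. Hence the unit vector $\eta=\pi(y)\xi$ is fixed by every $\pi(r_k)$. Then $e^{it_kP}\eta\perp\eta$ for all $k$, which is impossible because $t_k\to0$.
\end{proof}

In particular $\H$ is separable. We recall that if a positive-energy group implements automorphisms of a von Neumann algebra and fixes a cyclic vector, then it belongs to that algebra (see \cite[Proposition 5.3.19]{BR2}). If moreover the invariant vector is unique, the commutant is therefore trivial.

\begin{lemma}\label{pure}
Every ground state is an integral of pure ground states. If $\f$ is pure, then
\begin{equation}\label{cluster}
e^{itP}\to\<\Omega,\,\cdot\,\>\Omega\quad\mbox{weakly as }|t|\to\infty ,
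\end{equation}
and in particular $\ker P=\CC\Omega$.
\end{lemma}
\begin{proof}
We decompose $\pi$ along a maximal abelian subalgebra of $\pi(\gA)'$. By the split property, almost all components $\pi_\lambda$ are irreducible and locally normal \cite[Appendix C]{KLM}. Since $e^{itP}\in\pi(\gA)''$, also $P$ decomposes. For almost all $\lambda$ we have $P_\lambda\ge0$ and $P_\lambda\Omega_\lambda=0$, and $e^{itP_\lambda}$ implements $\tau_t$. For the last point it is enough to test rational $t$ and the matrix units of an exhausting sequence of local type I factors. This proves the first claim. If $\pi$ is irreducible, the weak limit points of $\pi(\tau_t(y))$ are scalars by locality, hence equal to $\f(y)$. This gives (\ref{cluster}).
\end{proof}

\section{Existence of the energy density}
In this section and the next, $\f$ is a pure ground state.

Let $v=a+f$ with $a\in\RR$ and $f\in\DD$. It is a smooth vector field on $S^1$. The unitary $u_v(t)=e^{itT(v)}e^{-itaT(1)}$ implements a diffeomorphism with compact support. By Haag duality it stays in a fixed local algebra while $t$ stays bounded. As $u_v(t+s)=u_v(t)\tau_{ta}(u_v(s))$, we can define a self-adjoint operator $T_\pi(v)$ by
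\[
e^{itT_\pi(v)}=\pi(u_v(t))e^{itaP}.
\]
Thus $T_\pi(1)=P$ and $e^{iT_\pi(f)}=\pi(e^{iT(f)})$. For $v,w\in\RR+\DD$ and a compactly supported diffeomorphism $\g$, we have
\begin{align}
\Ad\pi(U(\g))(T_\pi(v))&=T_\pi(\g_*v)+\beta(\g,v),\label{cov}\\
e^{itT_\pi(v+w)}&=\lim_n\big(e^{itT_\pi(v)/n}e^{itT_\pi(w)/n}\big)^n.\label{trotter}
\end{align}
Indeed, both formulas hold in the vacuum representation. After exponentiating the first and moving all translations to the right, they become statements about unitaries in one local algebra, on which $\pi$ is normal.

The next argument is modelled on the additivity of the spectrum in \cite{DHR}.

\begin{lemma}\label{below}
If $g\in\DD$ and $g>-1$, then $T_\pi(1+g)$ is bounded below.
\end{lemma}
\begin{proof}
Choose $k\in\DD$ with $k>-1$ and $\int\frac{g}{1+g}+\int\frac{k}{1+k}=0$. For large $R$, put $v^R=1+g+k_R$. There is a compactly supported diffeomorphism $\g$ with $\g'=1/v^R$. It satisfies $\g_*v^R=1$, and $b=\beta(\g,v^R)$ does not depend on $R$. By (\ref{cov}), $T_\pi(v^R)\ge b$.

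By the Trotter formula, $u_{1+g}(t)=\lim_n\prod_{j=0}^{n-1}\tau_{jt/n}(e^{itT(g)/n})$. Hence, by locality, $u_{v^R}(t)=u_{1+g}(t)\tau_R(u_{1+k}(t))$ for fixed $t$ and large $R$. For a unit vector $\xi=\pi(y)\Omega$ with $y$ local, (\ref{cluster}) gives
\begin{align*}
\<\xi,e^{itT_\pi(v^R)}\xi\>&=\f\big(y^*u_{1+g}(t)\tau_t(y)\,\tau_R(u_{1+k}(t))\big)\\
&\longrightarrow\<\xi,e^{itT_\pi(1+g)}\xi\>\<\Omega,e^{itT_\pi(1+k)}\Omega\>\qquad(R\to\infty).
\end{align*}
By L\'evy's continuity theorem, the convolution of the two spectral measures on the right is supported in $[b,\infty)$. Fix a point $\lambda$ in the support of the second one. Then the first is supported in $[b-\lambda,\infty)$, for a dense set of unit vectors $\xi$.
\end{proof}

\begin{lemma}\label{bounds}
For $f\in\DD$, the operator $T_\pi(f)$ is defined and essentially self-adjoint on $D(P)$. It is bounded from $D(P^{n+1})$ to $D(P^n)$, and as such it is linear and continuous in $f$. The relation (\ref{vir}) holds on $C^\infty(P)$.
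\end{lemma}
\begin{proof}
If $0\le f<1$, then (\ref{qei}), (\ref{trotter}) and Lemmas \ref{formsum} and \ref{below} give
\begin{equation}\label{split}
P=T_\pi(1-f)\dotplus T_\pi(f).
\end{equation}
So for every $f\ge0$ the form $q_f$ of $T_\pi(f)$ is defined on $Q(P)$ and bounded by a multiple of $1+P$. By Lemma \ref{formsum} it is additive in $f\ge0$, and we extend it linearly to $\DD$. Let $0\le\chi\in\DD$ be equal to $1$ near $\bar I$. If $f$ is supported in $I$ and $\|f\|_{C^1}\le\frac12$, then $q_\chi\pm q_f$ is bounded below uniformly in $f$, by (\ref{qei}). Therefore
\[
\pm q_f\le C_I\|f\|_{C^1}(1+P).
\]
Since $e^{itP}$ transforms $q_f$ into $q_{f_t}$, Theorem \ref{nelson} yields operators $\Phi(f)$ on $D(P)$ with the stated bounds.

We must identify their closures with $T_\pi(f)$. Any $g>-1$ in $\DD$ is $f_1-f_2$ with $f_1\ge0$ and $0\le f_2<1$. Then $T_\pi(1+g)=T_\pi(1-f_2)\dotplus T_\pi(f_1)$, and its form domain contains $Q(P)$ by (\ref{split}). By (\ref{cov}), $Q(P)$ is thus invariant under every $\pi(U(\g))$, in particular under $e^{itT_\pi(f)}$. For $f\ge0$ it is then a form core for $T_\pi(f)$, so $T_\pi(f)$ extends $\Phi(f)$ and equals its closure. A general $f$ is a difference of two positive functions, and we compare (\ref{trotter}) with the Trotter formula for $\Phi(f)$.

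Finally, for $\xi,\eta\in C^\infty(P)$ and $\g_t=\Exp(tg)$, formula (\ref{cov}) gives
\[
\<T_\pi(f)\xi,e^{-itT_\pi(g)}\eta\>=\<e^{itT_\pi(g)}\xi,(T_\pi(\g_{t*}f)+\beta(\g_t,f))\eta\>.
\]
Its derivative at $t=0$ is (\ref{vir}).
\end{proof}

By translation invariance, $\<\Omega,T_\pi(f)\Omega\>=\e\int f$ for a real number $\e$, the {\bf energy density} of $\f$. We put $T^0(f)=T_\pi(f)-\e\int f$. By the Bochner-Schwartz theorem $\|T^0(f)\Omega\|^2=\int|\hat f|^2d\mu$. The measure $\mu$ is carried by $(0,\infty)$, since $P\ge0$ and $T^0(f)\Omega\perp\ker P$. It is therefore determined by its odd part, which is given by (\ref{vir}). We find
\begin{equation}\label{twopoint}
\|T^0(f)\Omega\|^2=\int_0^\infty|\hat f(p)|^2\Big(\frac{\e}{\pi}\,p+\frac{c}{48\pi^2}\,p^3\Big)dp ,
\end{equation}
and in particular $\e\ge0$.

\begin{theorem}\label{virasoro}
For $c\ge1$, the energy density is a bijection from the set of pure ground states of the Virasoro net $\Vir_c$ onto $[0,\infty)$.
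\end{theorem}
\begin{proof}
Pure ground states with every $\e\ge0$ are constructed in \cite{T18}. Take two pure ground states with the same $\e$, and let $W_n$ be the difference of their $n$-point functions of $T_\pi$. As in \cite[Lemma 5.6]{T11} we argue by induction. If $W_m=0$ for $m<n$, then $W_n$ is symmetric by (\ref{vir}). The function
\[
t\mapsto W_n(f_1,\dots,f_{n-1},g_t)=W_n(g_t,f_1,\dots,f_{n-1})
\]
has bounded analytic extensions to both half-planes, so it is constant. By (\ref{cluster}) its limit at infinity is $W_{n-1}(f_1,\dots,f_{n-1})\,\e\int g=0$. The unitaries $e^{iT(f)}$ generate the local algebras, so the two states coincide by Lemmas \ref{moments} and \ref{normal}.
\end{proof}

\section{Conformal covariance of the dual net}
Let $M(a)$ be the von Neumann algebra generated by the $\pi(\A(I))$ with $I\Subset(a,\infty)$. By the Reeh-Schlieder argument, $\Omega$ is cyclic for each $\pi(\A(I))$. By \cite[Corollary 1.9]{GLW} (see also \cite[Section 2.2]{T18}), there is a M\"obius covariant net $(\hA,\hat U)$ on $\H$, with vacuum $\Omega$ and translations $e^{itP}$, such that
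\[
\hA((a,b))=M(a)\cap M(b)'\supset\pi(\A((a,b))).
\]
This is the {\bf dual net}. It plays the role which the thermal completion has in \cite{CLTW}. In general $\pi$ intertwines only the translations of the two nets.

We recall the form of $\hat U$ (\cite[Section 2]{GLW}, \cite{Longo}). The space $\Omega^\perp$ is a direct sum of irreducible representations $\H_\nu=L^2(\RR_+,p^{2d_\nu-1}dp)$ with integers $d_\nu\ge1$. If $f\in\DD$ is supported in $I\Subset\RR$ and $g$ is a M\"obius transformation with $g\bar I\subset\RR$, then $g$ sends $\hat f\in\H_\nu$ to the Fourier transform of $((g')^{d_\nu-1}f)\circ g^{-1}$. By the Bisognano-Wichmann property, the decomposition can be chosen so that the closure of $\hA(I)_{\rm sa}\Omega$ is the direct sum of $\RR\Omega$ and the closures of $\{\hat f: f\in\DD,\ {\rm supp}f\subset I\}$ in the $\H_\nu$.

\begin{lemma}\label{vectors}
There are square-summable real families $a_\nu,b_\nu,c_\nu$ such that
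\[
T^0(f)\Omega=\bj(f)+\bk(f')+\bs(f),
\]
where $\bj(f)=\bigoplus_{d_\nu=1}a_\nu\hat f$, $\bk(f)=\bigoplus_{d_\nu=1}b_\nu\hat f$ and $\bs(f)=\bigoplus_{d_\nu=2}c_\nu\hat f$. Moreover $\sum a_\nu^2=\e/\pi$.
\end{lemma}
\begin{proof}
If $f$ is supported in $I$, then $T^0(f)$ is self-adjoint and affiliated with $\hA(I)$, so $T^0(f)\Omega$ lies in the closure of $\hA(I)_{\rm sa}\Omega$. On real functions supported in $I$, the norm of $\H_\nu$ dominates a multiple of the $L^2$-norm. Hence the component of $T^0(f)\Omega$ in $\H_\nu$ is $\widehat{D_\nu f}$, where $D_\nu f$ is a real $L^2$-function supported in $\bar I$. The map $D_\nu$ is continuous and commutes with translations, so it is the convolution with a distribution, whose support must be contained in $\{0\}$. Thus $D_\nu$ is a real polynomial in $\partial_x$. By (\ref{twopoint}),
\[
\sum_\nu p^{2d_\nu-1}|D_\nu(-ip)|^2=\frac{\e}{\pi}\,p+\frac{c}{48\pi^2}\,p^3
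\]
almost everywhere. It follows that $D_\nu=a_\nu+b_\nu\partial_x$ if $d_\nu=1$, that $D_\nu=c_\nu$ if $d_\nu=2$, and that $D_\nu=0$ otherwise. The rest follows by comparing coefficients.
\end{proof}

We now pass from vectors to operators. Let $N=\hat L_0+1$, where $\hat L_0$ generates the rotations of $\hat U$. The domain $D(N)$ is invariant under $\hat U$ and contained in $D(P)$. For $I\subset S^1$, let $\F(I)$ be the real vector space of symmetric operators $A$ on $D(N)$ such that
\begin{equation}\label{weak}
\<A\xi,y\eta\>=\<\xi,yA\eta\>,\qquad\xi,\eta\in D(N),\ y\in\hA(I)'.
\end{equation}
These spaces are M\"obius covariant. Taking $\eta=\Omega$, we see that $A\in\F(I)$ is determined by $A\Omega$. If $A\in\F(I)$ is essentially self-adjoint, its closure is affiliated with $\hA(I)$.

\begin{lemma}\label{fields}
There are M\"obius covariant linear maps $J,K$ on the smooth real functions on $S^1$, and $S$ on the smooth vector fields, such that on $D(N)$
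\begin{equation}\label{decomp}
T_\pi(f)=S(f)+K(f')+J(f)+\e\int f,\qquad f\in\DD .
\end{equation}
Their values are essentially self-adjoint on $D(N)$, preserve $C^\infty(N)$, and lie in $\F(I)$ if the argument is supported in $I$. On $\DD$ they create $\bj,\bk,\bs$ from $\Omega$. The operators $J(1)$, $K(1)$ and $S(v)$, for a M\"obius vector field $v$, annihilate $\Omega$.
\end{lemma}
\begin{proof}
Let $f$ be supported in $I\Subset\RR$, and let $g$ be a M\"obius transformation with $g\bar I\subset\RR$. Then $A_g(f)=\hat U(g)^*T^0(g_*f)\hat U(g)$ belongs to $\F(I)$, and
\[
A_g(f)\Omega=\bj(g'f)+\bk\Big(f'+\frac{g''}{g'}f\Big)+\bs(f).
\]
Let $g_0(x)=x$ and $g_1(x)=2x$, and let $g_2$ have a finite pole outside $\bar I$. Then $g_2''/g_2'$ has no zero on $\bar I$, and we can define
\begin{align*}
J(f)&=A_{g_1}(f)-A_{g_0}(f),\\
K(fg_2''/g_2')&=A_{g_2}(f)-A_{g_0}(f)-J((g_2'-1)f),\\
S(f)&=A_{g_0}(f)-J(f)-K(f').
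\end{align*}
These are the unique elements of $\F(I)$ which create the vectors $\bj,\bk,\bs$. By uniqueness they are independent of the choices and covariant under all $g$ with $g\bar I\subset\RR$. We extend them by covariance to all intervals, and by partitions of unity to $S^1$.

By construction they depend continuously on $f$ as bounded operators from $D(N)$ to $\H$, hence by interpolation as forms on $Q(N)$. They are covariant under rotations, so Theorem \ref{nelson} applies. Finally, the vectors in the last claim span a finite-dimensional $\hat U$-invariant subspace of $\Omega^\perp$, which must be zero.
\end{proof}

\begin{lemma}\label{generator}
For each M\"obius vector field $v$, $S(v)$ generates $\hat U(\Exp(tv))$. If $\e=0$, then $\f=\omega$.
\end{lemma}
\begin{proof}
Let $v$ be $\partial_x$ or $x\partial_x$, let $y\in\A(I)$ with $I\Subset\RR$, and let $f\in\DD$ agree with $v$ near $\bar I$. Suppose that $X\Omega=0$ and $X-T_\pi(f)\in\F(I')$. For $\xi\in D(N)$, (\ref{weak}) gives
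\begin{equation}\label{ward}
\frac{d}{dt}\Big|_{t=0}\<\xi,\pi(\alpha_{\Exp(tv)}(y))\Omega\>
=i\<T_\pi(f)\xi,\pi(y)\Omega\>-i\<\xi,\pi(y)T_\pi(f)\Omega\>
=i\<X\xi,\pi(y)\Omega\>.
\end{equation}

For $v=\partial_x$ we can take $X=S(\partial_x)+J(1)$, by (\ref{decomp}). The left hand side is $i\<P\xi,\pi(y)\Omega\>$, so $S(\partial_x)+J(1)=P$ on $D(N)$. Conjugation by the dilations of $\hat U$ gives $\lambda S(\partial_x)+J(1)=\lambda P$ for all $\lambda>0$. Hence $S(\partial_x)=P$. The conjugates of $\partial_x$ span the M\"obius vector fields, and the first claim follows.

If $\e=0$, then $J=0$, and for $v=x\partial_x$ we can take $X=S(v)+K(1)$. With $\xi=\Omega$, (\ref{ward}) shows that $\f$ is invariant under dilations. By (\ref{shrink}) and local normality, $\f=\omega$.
\end{proof}

\begin{theorem}\label{dual}
The dual net $\hA$ is a conformal net with stress-energy tensor $S$.
\end{theorem}
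\begin{proof}
We use the theorem of L\"uscher and Mack \cite{FST}, which was applied to nets in \cite{WTh}. It says that a hermitian, local, M\"obius covariant Wightman field of dimension $2$, which generates the M\"obius transformations, satisfies the Virasoro relations with some central charge $\hat c\ge0$. It applies to $S$ on the subspace which $S$ generates from $\Omega$. If $f,g$ are supported in a common interval, the difference of the two sides of the relation satisfies (\ref{weak}) on $C^\infty(N)$ and kills $\Omega$, so it vanishes. By a partition of unity the relations hold on $C^\infty(N)$ for all $f,g$.

This unitary positive-energy representation of the Virasoro algebra integrates to a projective representation of $\Diff_+(S^1)$, in which $\Exp(f)$ is represented by $e^{iS(f)}$ \cite{GW,TL}. It extends $\hat U$, and we denote it by the same letter. The group of diffeomorphisms compactly supported in an interval $I_1$ is simple, hence generated by exponentials, so it is represented in $\hA(I_1)$. Taking the intersection over $I_1\supset\overline{I'}$, we see that $\hat U(\g)\in\hA(I')$ if $\g$ is trivial on $I$.

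Let now $\g$ be arbitrary and $I_1\supset\g\bar I$. There are a M\"obius transformation $g$ with $gI=\g I$ and a diffeomorphism $\g_1$ compactly supported in $I_1$ such that $\g=\g_1g$ on $I$. Hence $\Ad\hat U(\g)(\hA(I))\subset\hA(I_1)$. The intersection over $I_1$, and the same argument for $\g^{-1}$, give covariance.
\end{proof}

\section{Uniqueness of ground states on conformal nets}
First we construct sectors from a ground state.

\begin{lemma}\label{wind}
Let $\f$ be a pure ground state with energy density $\e$, and let $\hat c$ be the central charge of its dual net. For each $r>0$, $\A$ has a sector with lowest weight
\[
h=2\pi\e r^2+\frac{c-\hat c}{24}.
\]
\end{lemma}
\begin{proof}
Put $\kappa=\kappa_r$, and let $\hat\alpha$ denote the isomorphisms of the conformal net $\hA$. For $I\subset S^1$ we choose a lift to $\RR$ and define
\[
\rho_I=\hat\alpha_\kappa\circ\pi\circ\alpha_\kappa^{-1}:\A(I)\to\hA(I).
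\]
Since $\pi$ intertwines translations, this does not depend on the lift. For the same reason, $\rho$ is a representation of $\A$ on $\H$ in which $e^{it\hat L_0}$ implements rotations. We restrict it to the cyclic subspace of $\Omega$. As $\hat L_0\ge0$ and $\ker\hat L_0=\CC\Omega$, the restriction is irreducible by the remark before Lemma \ref{pure}. Hence $L_0^\rho=\hat L_0+h$, where the lowest weight is $h=\<\Omega,L_0^\rho\Omega\>$.

Let $f\in\DD$ be supported in an interval $I$ of length less than $2\pi r$. Extend $\kappa|_I$ to a diffeomorphism $\g$ and put $\xi=\hat U(\g)^*\Omega\in D(N)$. This vector lies in the vacuum space $\K$ of the Virasoro subnet of $\hA$. The space $\K$ is M\"obius invariant and $\hat L_0$ has no eigenvalue $1$ on it, so $J(f)\Omega\perp\K$. For $y$ in the Virasoro algebra of $I'$, (\ref{weak}) gives $\<J(f)\xi,y\Omega\>=\<y^*\xi,J(f)\Omega\>=0$. These vectors $y\Omega$ are dense in $\K$, so $\<\xi,J(f)\xi\>=0$. In the same way $\<\xi,K(f')\xi\>=0$. By (\ref{decomp}), and by (\ref{schwarz}) and (\ref{casimir}) for both nets,
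\[
\<\Omega,T^\rho(\kappa_*f)\Omega\>=\<\xi,T_\pi(f)\xi\>+\frac{c}{48\pi r^2}\int f=\Big(\e+\frac{c-\hat c}{48\pi r^2}\Big)\int f .
\]
We write $\partial_\theta=\sum_i\kappa_*f_i$ by a partition of unity. Then $\sum_i\int f_i=2\pi r^2$, which gives the formula.
\end{proof}

In the opposite direction we take a limit of lowest weight states. Such a limit might be singular, or it might be the vacuum, and we choose the radii so as to avoid both. Step 2 below is a periodic version of an estimate of Buchholz \cite{Bu}. The use of analyticity in Step 3 was suggested by \cite{MTW}.

\begin{lemma}\label{limit}
If the lowest weights of the sectors of $\A$ are unbounded, then $\A$ has a ground state different from $\omega$.
\end{lemma}
\begin{proof}
Let $\rho$ be irreducible with lowest weight $h$, and let $E$ be the projection onto $\ker(L_0^\rho-h)$. On the algebras of intervals of $\RR$ shorter than $2\pi r$ we put $\rho^r=\rho\circ\alpha_{\kappa_r}=\rho^1\circ\delta_{1/r}$. The operator $P_r=(L_0^\rho-h)/r\ge0$ implements translations in $\rho^r$. We always take $r\ge4$.

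{\it Step 1: choice of the states.} Let $p$ be a minimal projection of a type I factor between $\A((-4,4))$ and $\A((-5,5))$, and put
\[
a=\int_{1/2}^1\delta_\lambda(p)\frac{d\lambda}{\lambda}\in\A((-5,5)).
\]
Then $0\le a\le1$, $\omega(a)>0$, and $\lambda\mapsto\delta_\lambda(a)$ is continuous in norm. Let $y_j\in\A((-1,1))$ be projections decreasing to $0$, and let $|t|<1$. The projections $\delta_\lambda^{-1}\tau_{-t}(y_j)$ lie in the type I factor, in which $p$ has rank one. By dominated convergence,
\begin{equation}\label{compact}
\|y_j\tau_t(a)\|\to0\qquad(j\to\infty).
\end{equation}

The function $m(r)=\|E\rho^r(a)E\|$ is continuous, and $\liminf_{r\to\infty}m(r)\ge\omega(a)$ by (\ref{shrink}). Take irreducible $\rho_n$ with $h_n\to\infty$. By the intermediate value theorem, after passing to a subsequence we find $r_n$ such that one of the following holds for all $n$:
\begin{itemize}
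\item[(i)] $r_n=\sqrt{h_n}$ and $m_n(r_n)\ge\omega(a)/2$;
\item[(ii)] $r_n>\sqrt{h_n}$ and $m_n(r_n)=\omega(a)/2$.
\end{itemize}
Choose unit vectors $v_n=E_nv_n$ with $\|E_n\rho_n^{r_n}(a)v_n-m_n(r_n)v_n\|\le1/n$. As $r_n\to\infty$, the limit
\[
\f(y)=\lim_n\<v_n,\rho_n^{r_n}(y)v_n\>
\]
along a free ultrafilter defines a translation-invariant state on $\gA$. We omit the index $n$ in the estimates below, and write $b=\rho^r(a)$.

{\it Step 2: uniform clustering.} Let $F(t)=\<bv,e^{itP_r}bv\>=\sum_{k\ge0}w_ke^{ikt/r}$, where $w_k\ge0$. The function $F(t)-F(-t)=\<v,[b,\rho^r(\tau_t(a))]v\>$ is bounded by $2$ and vanishes for $10\le|t|\le\pi r$. Computing its Fourier coefficients, we get $w_k\le20/(\pi r)$ for $k\ge1$. Hence for $s>0$
\begin{equation}\label{uniform}
\|e^{-sP_r}bv-Ebv\|^2=\sum_{k\ge1}w_ke^{-2sk/r}\le\frac4s .
\end{equation}

{\it Step 3: normality on $\A((-1,1))$.} Let $y_j$ be as above. The function $z\mapsto\rho^r(y_j)e^{izP_r}bv$ is analytic and bounded by $1$ in the upper half-plane. At $t\in(-1,1)$ it equals $\rho^r(y_j\tau_t(a))v$. The logarithm of its norm is subharmonic, so
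\[
\|\rho^r(y_j)e^{-sP_r}bv\|\le\theta_j(s):=\exp\Big(\frac1\pi\int_{-1}^1\frac{s}{s^2+t^2}\log\|y_j\tau_t(a)\|\,dt\Big).
\]
The right hand side does not depend on $n$. With (\ref{uniform}) and the choice of $v_n$, we obtain in the limit
\[
\tfrac12\omega(a)\f(y_j)^{1/2}\le\theta_j(s)+2/\sqrt s .
\]
By (\ref{compact}) and Fatou's lemma, $\theta_j(s)\to0$ for each $s$. Hence $\f(y_j)\to0$. So $\f$ is normal on $\A((-1,1))$, and on all its translates.

{\it Step 4: $\f$ is a ground state.} Let $(\pi,\H,\Omega)$ be the GNS representation of $\f$. Let $\mathfrak C$ be the $*$-algebra of local elements $y$ for which $\tau_t(y)$ is continuous in norm, and $\K=\overline{\pi(\mathfrak C)\Omega}$. For $y\in\mathfrak C$, the functions $\<\rho^r(y)v,e^{itP_r}\rho^r(y)v\>$ are equicontinuous, so they converge locally uniformly to $\f(y^*\tau_t(y))$. Hence the translations are continuous on $\K$ and have a positive generator there.

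It remains to see that $\K=\H$. Let $|I|=2$. By analyticity, the vectors $\pi(y)\Omega$ with $y\in\mathfrak C$ localized to the right of $I$ are dense in $\K$. On $\A(I)$ such a vector gives a functional dominated by $\|y\|^2\f$. So every vector of $\K$ gives a normal functional on $\A(I)$. An element localized in the middle half of $I$ is the bounded strong limit of its averages over small translations, and these lie in $\mathfrak C\cap\A(I)$. Therefore $\K$ is invariant under the algebras of all intervals of length $1$. Every compactly supported diffeomorphism $\g$ is a product of diffeomorphisms supported in such intervals, so $\K$ is invariant under $\pi(U(\g))$. Every local algebra has the form $\Ad U(\g)(\A((0,1)))$, hence $\K=\H$.

{\it Step 5: $\f\ne\omega$.} In case (ii), $\f(a)=\omega(a)/2$. In case (i), we use
\[
\rho^r(T(f))=\frac1{2\pi r^2}\sum_k\hat f(-k/r)\Big(L_k^\rho-\frac c{24}\delta_{k,0}\Big).
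\]
Since $r^2=h$, the mean of this operator in $v$ tends to $\frac1{2\pi}\int f$. Its variance
\[
\frac1{4\pi^2r^4}\sum_{k\ge1}|\hat f(k/r)|^2\Big(2kh+\frac c{12}(k^3-k)\Big)
\]
stays bounded. So the means are approximated, uniformly in $n$, by the expectations of bounded truncations of $T(f)$, which are local elements. If $\f$ were $\omega$, the means would tend to $0$, which is false when $\int f\neq0$.
\end{proof}

\begin{theorem}\label{main}
For a conformal net $\A$ with central charge $c$, the following are equivalent.
\begin{enumerate}
\item The vacuum is the only ground state on $\gA$.
\item The lowest weights of the sectors of $\A$ are bounded.
\item Some number $h>c/24$ is not the lowest weight of a sector.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{limit} shows that 1 implies 2, and clearly 2 implies 3. If 1 fails, there is a pure ground state other than $\omega$, by Lemma \ref{pure}. It has $\e>0$ by Lemma \ref{generator}. Since $\hat c\ge0$, Lemma \ref{wind} shows that 3 fails.
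\end{proof}

\begin{corollary}\label{rational}
A conformal net with at most countably many sectors has a unique ground state. This holds for every completely rational net, in particular for the loop group net of every compact, simple, simply connected Lie group at every level.
\end{corollary}
\begin{proof}
Condition 3 is satisfied. Completely rational nets have finitely many sectors \cite{KLM}, and loop group nets are completely rational \cite{Tener}.
\end{proof}

\section{Uniqueness of ground state representations of $\DD G$}
A representation of a group of loops is not a priori normal on the local von Neumann algebras, so it needs a separate argument. Let $G$ be compact, simple and simply connected, with Lie algebra $\fg$. Let $\DD G\subset LG$ be the group of loops with compact support in $\RR$, and $\widetilde{\DD G}$ its preimage in the central extension of $LG$ at a level $\ell\ge1$ \cite{PS}. Elements with disjoint supports commute.

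\begin{theorem}\label{group}
Let $\pi$ be a unitary representation of $\widetilde{\DD G}$, with the standard action of the central circle, which is strongly continuous on the loops supported in each bounded interval. Assume that translations are implemented by $e^{itP}$, where $P\ge0$, $\ker P=\CC\Omega$ and $\Omega$ is cyclic. Then $\pi$ is equivalent to the restriction of the vacuum representation of level $\ell$.
\end{theorem}
\begin{proof}
As in section 3, $\pi$ is irreducible and (\ref{cluster}) holds. Fix $0\ne X\in\fg$ and write $W(f)=\pi(\exp(X\otimes f))=e^{iJ_X(f)}$ for $f\in\DD$. We have the Weyl relations
\[
W(g)W(f)=e^{-i\,{\rm Im}(g,f)}W(f+g),\qquad(g,f)=\lambda\int_0^\infty p\,\overline{\hat g(p)}\hat f(p)dp,
\]
with a constant $\lambda>0$. Writing $\f$ for the state of $\Omega$, they give
\[
e^{(g,f_t)}\f(W(g)W(f_t))=e^{(f_t,g)}\f(W(f_t)W(g)).
\]
The two sides have bounded analytic extensions to opposite half-planes. So they are constant, and equal to $\f(W(g))\f(W(f))$ by (\ref{cluster}). At $t=0$ this says that $e^{(f,f)/2}\f(W(f))$ is a character of $\DD$. It is unitary, continuous and translation-invariant, so it is $e^{iq\int f}$ for some $q\in\RR$. Up to these phases, the vectors $W(f)\Omega$ have the same scalar products as in the Fock representation. In particular $f\mapsto W(f)\Omega$ is differentiable, $J_X(f)\Omega$ is linear in $f$, and $\f(J_X(f))=q\int f$.

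For $b\in\RR$, let $V_b$ be the space of vectors $y\Omega$, where $y$ is a linear combination of averages $\int\chi(t)\Ad e^{itP}(\pi(u))dt$, with $\chi\in\DD$ and $u\in\widetilde{\DD G}$, localized in $(-\infty,b)$. It is dense by analyticity, contained in $D(P)$ and invariant under $e^{itP}$ for $t\le0$. So it is a core for $P$. Let $\xi=y\Omega\in V_b$ be a unit vector and let $F\in\DD$ be supported in $(b,\infty)$. Then
\[
\<W(F)\xi,e^{itP}W(F)\xi\>=e^{i\,{\rm Im}(F,F_t)}\<yW(F-F_t)\Omega,e^{itP}\xi\>
\]
for small $t$. We differentiate at $t=0$ and use $P\ge0$ to get
\[
\<\xi,J_X(F')\xi\>\le\<\xi,P\xi\>+\pi\lambda\|F'\|_2^2 .
\]
For $f$ supported in $(b,\infty)$ we take $F'=\pm(f-f_R)$. By (\ref{cluster}), $\<\xi,J_X(f_R)\xi\>=\<y^*y\Omega,e^{iRP}J_X(f)\Omega\>$ tends to $q\int f$ as $R\to\infty$. Therefore
\[
\pm\Big(J_X(f)-q\int f\Big)\le P+2\pi\lambda\|f\|_2^2\qquad\mbox{on }V_b .
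\]
The spaces $V_b$ are nested cores, so these forms extend to forms on $Q(P)$ which do not depend on $b$. They are linear in $f$, translation covariant, and bounded by $C(\|f\|_1+\|f\|_2)(1+P)$. The operators given by Theorem \ref{nelson} agree with $J_X(f)$ on the core $V_b$. Hence $J_X(f)$ is essentially self-adjoint on $C^\infty(P)$ and preserves it, with bounds that extend to the Schwartz class.

Take a basis $X_a$ of $\fg$, and for $\eta=\sum X_a\otimes f_a$ put $J(\eta)=\sum J_{X_a}(f_a)$. For small $t$ we have $\exp(t\eta)=z(t)\prod_a\exp(X_a\otimes f_a^t)$, where $f_a^t=tf_a+O(t^2)$ is smooth in $t$ and $z(t)=1+O(t^2)$ is central. Since $\|(e^{iA}-1-iA)\xi\|\le\frac12\|A^2\xi\|$, the generator of $\pi(\exp(t\eta))$ extends $J(\eta)$ on $C^\infty(P)$. By Theorem \ref{nelson} it is the closure. Differentiating the adjoint action, as at the end of the proof of Lemma \ref{bounds}, we obtain the commutation relations of level $\ell$.

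Thus $J$ defines, on the subspace which it generates from $\Omega$, a ground state representation of $\mathscr{S}\fg_\CC$ in the sense of \cite{T11}. By \cite[Lemma 5.6, Theorem 5.7]{T11}, its $n$-point functions are those of the vacuum representation. The exponentials and the centre generate $\widetilde{\DD G}$, so Lemma \ref{moments} and the cyclicity of $\Omega$ complete the proof.
\end{proof}

\section{Concluding remarks}
\subsection{Positive energy without a ground state vector}
Representations of $\gA$ which extend normally to the algebras of half-lines are called solitons. Del Vecchio, Iovieno and Tanimoto \cite{DIT} showed that they have positive energy and need not extend to $S^1$. Henriques \cite[Conjecture 37]{H} conjectured that, conversely, every positive-energy representation of the group of loops which are trivial to infinite order at $\infty$ is a soliton. The analogue for the $U(1)$-current fails, because of its ground states \cite{T18}. Corollary \ref{rational} excludes such counterexamples for simple $G$, but there is one of a different kind.

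\begin{proposition}
Every conformal net has an irreducible, locally normal, positive-energy representation of $\gA$ which is not a soliton. For loop group nets it comes from a continuous representation of the above group.
\end{proposition}
\begin{proof}
Let $\sigma(x)=x+x^3$, and let $\pi$ be the automorphism $\alpha_{\sigma^{-1}}$ of $\gA$, composed with the vacuum representation. The vector field $v=1/\sigma'$ is smooth on $S^1$, and $\sigma\circ\Exp(tv)=\sigma+t$. So $e^{itT(v)}$ implements translations in $\pi$. By (\ref{qei}), M\"obius covariance and a partition of unity, $T(v)$ is bounded below, and we add a constant to make it positive. On loops, $\pi$ is given by the substitution $u\mapsto u\circ\sigma$, which is continuous on rapidly decreasing loops and preserves the cocycle.

For $y\in\A((1,2))$, $\delta_\lambda(y)$ tends weakly to $\omega(y)$ in $\A((0,\infty))$ as $\lambda\to\infty$. On the other hand, $\lambda^{-1/3}\sigma^{-1}(\lambda x)$ tends smoothly to $\kappa(x)=x^{1/3}$ near $[1,2]$. Since $\omega$ is dilation-invariant, $\omega(\pi(\delta_\lambda(y)))\to\omega(\alpha_\kappa(y))$. The Schwarzian derivative of $\kappa$ is nonzero, so $\omega\circ\alpha_\kappa\neq\omega$ by (\ref{schwarz}). Hence $\pi$ has no normal extension to $\A((0,\infty))$.
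\end{proof}

\subsection{Bounded weights and rationality}
Theorem \ref{main} shows that a conformal net with countably many sectors has bounded lowest weights. We do not know whether a net with bounded lowest weights must be completely rational. If this is so, complete rationality is equivalent to the uniqueness of the ground state.

\begin{thebibliography}{99}\small
\bibitem{BR2} O. Bratteli, D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, Springer, 1997.
\bibitem{Bu} D. Buchholz, Harmonic analysis of local operators, Commun. Math. Phys. 129 (1990).
\bibitem{BS} D. Buchholz, H. Schulz-Mirbach, Haag duality in conformal quantum field theory, Rev. Math. Phys. 2 (1990).
\bibitem{CLTW} P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, Thermal states in conformal QFT. I, Commun. Math. Phys. 309 (2012), arXiv:1101.2865.
\bibitem{Carpi} S. Carpi, On the representation theory of Virasoro nets, Commun. Math. Phys. 244 (2004).
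\bibitem{DFK} C. D'Antoni, K. Fredenhagen, S. K\"oster, Implementation of conformal covariance by diffeomorphism symmetry, Lett. Math. Phys. 67 (2004).
\bibitem{DIT} S. Del Vecchio, S. Iovieno, Y. Tanimoto, Solitons and nonsmooth diffeomorphisms in conformal nets, Commun. Math. Phys. 375 (2020), arXiv:1811.04501.
\bibitem{DHR} S. Doplicher, R. Haag, J. E. Roberts, Local observables and particle statistics II, Commun. Math. Phys. 35 (1974).
\bibitem{FH} C. J. Fewster, S. Hollands, Quantum energy inequalities in two-dimensional conformal field theory, Rev. Math. Phys. 17 (2005).
\bibitem{FST} P. Furlan, G. M. Sotkov, I. T. Todorov, Two-dimensional conformal quantum field theory, Riv. Nuovo Cimento 12 (1989).
\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, Operator algebras and conformal field theory, Commun. Math. Phys. 155 (1993).
\bibitem{GW} R. Goodman, N. R. Wallach, Projective unitary positive-energy representations of $\Diff(S^1)$, J. Funct. Anal. 63 (1985).
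\bibitem{GLW} D. Guido, R. Longo, H.-W. Wiesbrock, Extensions of conformal nets and superselection structures, Commun. Math. Phys. 192 (1998).
\bibitem{H} A. Henriques, Loop groups and diffeomorphism groups of the circle as colimits, Commun. Math. Phys. 366 (2019), arXiv:1706.08471.
\bibitem{JN} B. Janssens, K.-H. Neeb, Positive energy representations of gauge groups I: Localization, arXiv:2108.03501.
\bibitem{Kato} T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in \emph{Topics in functional analysis}, Academic Press, 1978.
\bibitem{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Commun. Math. Phys. 219 (2001).
\bibitem{Longo} R. Longo, Real Hilbert subspaces, modular theory, $SL(2,\RR)$ and CFT, in \emph{Von Neumann algebras in Sibiu}, Theta, 2008.
\bibitem{LX} R. Longo, F. Xu, Topological sectors and a dichotomy in conformal field theory, Commun. Math. Phys. 251 (2004).
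\bibitem{MTW} V. Morinelli, Y. Tanimoto, M. Weiner, Conformal covariance and the split property, Commun. Math. Phys. 357 (2018).
\bibitem{PS} A. Pressley, G. Segal, \emph{Loop groups}, Oxford University Press, 1986.
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.
\bibitem{Roberts} J. E. Roberts, Some applications of dilatation invariance to structural questions in the theory of local observables, Commun. Math. Phys. 37 (1974).
\bibitem{T11} Y. Tanimoto, Ground state representations of loop algebras, Ann. Henri Poincar\'e 12 (2011), arXiv:1005.0270.
\bibitem{T18} Y. Tanimoto, Ground state representations of some non-rational conformal nets, Symmetry 10 (2018), arXiv:1807.11723.
\bibitem{Tener} J. E. Tener, Fusion and positivity in chiral conformal field theory, Geom. Funct. Anal. 34 (2024).
\bibitem{TL} V. Toledano Laredo, Integrating unitary representations of infinite-dimensional Lie groups, J. Funct. Anal. 161 (1999).
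\bibitem{W06} M. Weiner, Conformal covariance and positivity of energy in charged sectors, Commun. Math. Phys. 265 (2006).
\bibitem{WTh} M. Weiner, Conformal covariance and related properties of chiral QFT, Ph.D. thesis, 2005, arXiv:math/0703336.
\end{thebibliography}

\end{document}
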